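\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\MA}{{\mathcal M}_A(\beta)}
\newcommand{\Oh}{{\mathcal O}_{\widehat{X|Y}}}
\newcommand{\cExt}{{\mathcal E}xt}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Irr}{\operatorname{Irr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\title{An elementary computation of the irregularity of the
hypergeometric system of an affine monomial curve}
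\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the theorem of
Fern\'andez-Fern\'andez and Castro-Jim\'enez on the irregularity complex of
the hypergeometric system of an affine monomial curve. Every stalk of this
complex is computed by one scalar linear recurrence, whatever the curve, the
parameter and the Gevrey order. We also recover their bases of
$\Gamma$--series.
\end{abstract}

\section*{Introduction}

We compute, by estimating Taylor coefficients, the Gevrey filtration of the
irregularity of the hypergeometric system defined by a matrix with one row.

Let $A=(a_1\;\cdots\;a_n)$, where $n\geq 2$ and $0<a_1<\cdots<a_n$ are
integers with greatest common divisor $1$, and let $\beta\in\CC$. The system
$\MA$ of Gel'fand, Graev, Kapranov and Zelevinsky (\cite{GGZ}, \cite{GZK})
consists of the equations
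$$\partial^u f=\partial^v f\quad (u,v\in\NN^n,\ Au=Av),\qquad
\sum_{i=1}^n a_ix_i\partial_i f=\beta f$$
on $X=\CC^n$. It is singular along $Y=(x_n=0)$. Its irregularity of order
$s$, in the sense of Z.~Mebkhout \cite{Meb}, is the complex
$\Irr_Y^{(s)}(\MA)$ of its solutions in Gevrey series of order $s$ along $Y$
modulo convergent series.

The slopes of $\MA$ were found in \cite{CT} and \cite{Har} (see \cite{SW}
for matrices with several rows). M.C.~Fern\'andez-Fern\'andez and
F.J.~Castro-Jim\'enez then determined all the cohomology of
$\Irr_Y^{(s)}(\MA)$ \cite[Th.~4.1 and 5.3]{FC}. The stalk at $p\in Y$ is
zero unless $s\geq a_n/a_{n-1}$ and $p_{n-1}\neq0$, and in that case it has
dimension $a_{n-1}$ and lies in degree $0$. Their proof goes from $a_1>1$ to
$a_1=1$, and from there to $n=2$, which is the subject of the separate paper
\cite{FC2}. It uses restrictions of $\cD$--modules, a Gevrey
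Cauchy--Kovalevskaya theorem, the perversity of the irregularity,
constructibility and the Riemann--Hilbert correspondence. In
\cite[Remark 4.15]{FC} they ask for a more elementary argument.

Later work has taken other directions. The papers \cite{Fer}, \cite{BF} and
\cite{Tan} study general matrices at generic points of $Y$, where dimensions
are obtained from the results of Y.~Laurent and Z.~Mebkhout \cite{LM}. In
\cite{CG} the Gevrey solutions for one row are realized as asymptotic
expansions of integrals, and their number is obtained following \cite{FC}.

The proof given here has three steps. First, Gevrey germs form an injective
$\CC[\partial]$--module. So only the Euler operator, acting on the solutions
of the binomial equations, contributes to the cohomology. Second, such a
solution $f$ is the same thing as a sequence $c_k=\partial^uf(p)$, $k=Au$.
It is Gevrey of order $s$ exactly when
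$$|c_k|\leq C^{k+1}k!^{\sigma}\ \mbox{ for some } C,\qquad
\sigma=\min\{s/a_n,\,1/a_{n-1}\}.$$
Third, on these sequences the Euler operator becomes
$$(Tc)_k=(k-\beta)c_k+\sum_{i<n}a_ip_i\,c_{k+a_i}.$$
A shift by $a_i$ costs a factor of order $k^{\sigma a_i}$. Hence the first
term dominates, and $T$ is invertible for large $k$, unless
$\sigma=1/a_{n-1}$ and $p_{n-1}\neq0$. In that remaining case $T$ is a
recurrence of order $a_{n-1}$, and all its solutions have the permitted
growth.

Besides the basic properties of $\Ext$ we only need Cauchy's inequalities,
the Neumann series, Baer's criterion and the existence of Groebner bases in
a commutative polynomial ring. No result of \cite{FC} or \cite{FC2} is used.

The text is arranged as follows. Section \ref{sec-gevrey} proves the
injectivity of the modules of Gevrey germs. Section \ref{sec-irr} deduces a
two-term complex for the irregularity. Section \ref{sec-curve} contains the
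proof of the main theorem and then the construction of the bases.

The closest earlier argument is that of \cite{FC2} for $n=2$, where the Euler
operator is inverted at the origin and, at the other points, a recurrence
coming from the binomial equation is estimated. Our tools have classical
sources. For convergent series Proposition \ref{injective} is a form of the
fundamental principle of Ehrenpreis, Malgrange and Palamodov (see
\cite{Ehr}), and our proof adapts to Gevrey weights the majorant method of
C.~Riquier \cite{Riq} (see \cite{OP} for a treatment by Groebner bases). The
resolution in Proposition \ref{two-term} is the Euler--Koszul complex of
\cite{MMW}. Lemma \ref{recurrence} is an easy instance of the growth theory
of linear recurrences that goes back to O.~Perron, and is akin to the Gevrey
index theorems of J.P.~Ramis \cite{Ram}. All three statements are proved
below.

\section{Gevrey series}\label{sec-gevrey}

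Throughout, $X=\CC^n$, $Y=(x_n=0)$, $Z=(x_{n-1}=0)$,
$R=\CC[\partial_1,\ldots,\partial_n]$ and $0\in\NN$. We write $\cO$ and $\cD$
for the sheaves of holomorphic functions and of holomorphic differential
operators on $X$. A germ at $p\in Y$ of the formal completion $\Oh$ is a
series $f=\sum_{i\geq0}f_ix_n^i$ in which all the $f_i$ are holomorphic on
one neighborhood of $p$ in $Y$.

\begin{definition}
For $1\leq s<\infty$, the germ $f$ belongs to $\Oh(s)_p$ if
$\rho_s(f)=\sum_i i!^{1-s}f_ix_n^i$ converges near $p$. One puts
$\Oh(\infty)=\Oh$ and $\cQ_Y(s)=\Oh(s)/\Oh(1)$. These are left
$\cD$--modules supported on $Y$.
\end{definition}

\begin{notation}
We fix $p\in Y$ and write $F_s=\Oh(s)_p\subset\CC[[x-p]]$. Thus $F_1=\cO_p$
and $\cQ_Y(s)_p=F_s/F_1$. For $u\in\NN^n$ let
$$|u|_s=u_1+\cdots+u_{n-1}+su_n,\qquad |u|=|u|_1.$$
For a real $\tau\geq0$, $\tau!$ means $\lfloor\tau\rfloor!$. For nonnegative
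functions on a subset of $\NN^n$ (or of $\NN$), $W\lesssim W'$ means that
$W(u)\leq C^{|u|+1}W'(u)$ for some constant $C$ and all $u$. If also
$W'\lesssim W$ we write $W\asymp W'$.
\end{notation}

For fixed $w\in\RR_{>0}^n$ and $\delta\geq0$ we have
\begin{equation}\label{factorial}
(w\cdot u+\delta)!\asymp u_1!^{w_1}\cdots u_n!^{w_n}.
\end{equation}
Indeed, let $N=(1+|u|)\max\{1,\delta,w_1,\ldots,w_n\}$. Since
$m!\leq N^m\leq e^Nm!$ for the integers $0\leq m\leq N$, both sides are
$\asymp N^{w\cdot u}$.

\begin{lemma}\label{taylor}
Let $f\in\CC[[x-p]]$ and let $r,s\geq1$ be real numbers.
\begin{enumerate}
\item[i)] $f\in F_s$ if and only if $|\partial^uf(p)|\lesssim|u|_s!$.
\item[ii)] $f\in F_\infty$ if and only if
$|\partial^uf(p)|\lesssim\mu(u_n)\,|u|_r!$ for some nondecreasing function
$\mu:\NN\to\RR_{>0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Cauchy's inequalities, $f\in F_s$ means
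$|\partial^uf(p)|\lesssim u!\,u_n!^{s-1}$, and $f\in F_\infty$ means
$|\partial^uf(p)|\lesssim\mu(u_n)\,u!$ for some $\mu$. Now apply
(\ref{factorial}). In ii) the factor $u_n!^{r-1}$ is absorbed by $\mu$.
\end{proof}

\begin{proposition}\label{injective}
The $R$--module $F_s$ is injective for $1\leq s\leq\infty$.
\end{proposition}

\begin{proof}
Let $\mathfrak a\subset R$ be a nonzero ideal and
$\varphi:\mathfrak a\to F_s$ an $R$--linear map. By Baer's criterion it is
enough to find $f\in F_s$ with $gf=\varphi(g)$ for all $g\in\mathfrak a$.

{\em Step 1: a formal solution.} Let $\prec$ be the monomial order that
compares lexicographically the values of the $n+1$ linear forms
$$(|u|_s,u_1,\ldots,u_n)\ \mbox{ if } s<\infty,\qquad
(u_n,|u|,u_1,\ldots,u_{n-1})\ \mbox{ if } s=\infty.$$
Take a finite Groebner basis
$g_j=\partial^{\alpha_j}-\sum_{\alpha\prec\alpha_j}g_{j\alpha}\partial^\alpha$
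of $\mathfrak a$. The standard monomials, i.e.\ those divisible by no
$\partial^{\alpha_j}$, span a complement of $\mathfrak a$ in $R$. Let
$\lambda:R\to\CC$ be the linear form that vanishes on them and satisfies
$\lambda(g)=\varphi(g)(p)$ for $g\in\mathfrak a$. Put
$f=\sum_u\lambda(\partial^u)(x-p)^u/u!$. For $g\in\mathfrak a$ and every $u$,
$$(\partial^ugf)(p)=\lambda(\partial^ug)=(\partial^u\varphi(g))(p),$$
and so $gf=\varphi(g)$.

{\em Step 2: the estimate.} If $s<\infty$ let $W(u)=|u|_s!$. If $s=\infty$,
the choice of $\prec$ gives an $r\geq1$ with $|\alpha|_r\leq|\alpha_j|_r$
whenever $g_{j\alpha}\neq0$. We then let $W(u)=\mu(u_n)|u|_r!$, with $\mu$ as
in Lemma \ref{taylor} for all the $\varphi(g_j)$ at once. In both cases $W$
is nondecreasing in each $u_i$, and there is $C\geq1$ such that, for all
$v\in\NN^n$ and all $j$,
$$|\partial^v\varphi(g_j)(p)|\leq C^{|v|+1}W(v),\qquad
W(v+\alpha)\leq W(v+\alpha_j)\ \mbox{ if } g_{j\alpha}\neq0.$$
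Let $\ell$ be the combination of the forms defining $\prec$ with coefficients
$t^{n+1},t^n,\ldots,t$. For $t$ large we have $\ell(u)\geq|u|$ on $\NN^n$,
and $\ell(\alpha)+1\leq\ell(\alpha_j)$ whenever $g_{j\alpha}\neq0$. Put
$K=C+\max_j\sum_\alpha|g_{j\alpha}|$. We show by induction along $\prec$ that
$$|\lambda(\partial^u)|\leq K^{\ell(u)+1}W(u).$$
This is clear for a standard monomial. Otherwise $u=v+\alpha_j$ for some $v$
and $j$, and
\begin{align*}
|\lambda(\partial^u)|&\leq|\partial^v\varphi(g_j)(p)|
+\sum_\alpha|g_{j\alpha}|\,|\lambda(\partial^{v+\alpha})|\\
&\leq\Big(C+\sum_\alpha|g_{j\alpha}|\Big)K^{\ell(u)}W(u)
\leq K^{\ell(u)+1}W(u).
\end{align*}
Hence $|\partial^uf(p)|\lesssim W(u)$, and $f\in F_s$ by Lemma \ref{taylor}.
\end{proof}

\section{Hypergeometric systems and irregularity complex}\label{sec-irr}

Let $A$ and $\beta$ be as in the Introduction. The condition
$\gcd(a_1,\ldots,a_n)=1$ is only a normalization, since dividing $A$ and
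$\beta$ by a common factor does not change the system. It implies that the
semigroup $\NN A=\sum_i\NN a_i$ contains all large integers.

The toric ideal $I_A$ is the kernel of the ring homomorphism $R\to\CC[t]$,
$\partial_i\mapsto t^{a_i}$. It is spanned by the binomials
$\partial^u-\partial^v$ with $Au=Av$. With $E=\sum_ia_ix_i\partial_i$ one has
$\MA=\cD/(\cD I_A+\cD(E-\beta))$ and
\begin{equation}\label{commute}
\partial^u(E-\beta)=(E-\beta+Au)\,\partial^u .
\end{equation}

\begin{definition}[{\cite[D\'ef.~6.3.7]{Meb}}]
For $1\leq s\leq\infty$ and a coherent $\cD$--module $\cM$, one sets
$\Irr_Y^{(s)}(\cM)=\RR{\mathcal H}om_{\cD}(\cM,\cQ_Y(s))$.
\end{definition}

By coherence, the stalk at $p$ of the cohomology sheaf
$\cExt^i_\cD(\cM,\cQ_Y(s))$ is $\Ext^i_{\cD_p}(\cM_p,F_s/F_1)$. Let us write
$$V_s=\{f\in F_s\,:\,I_Af=0\}.$$

\begin{proposition}\label{two-term}
For $1\leq s\leq\infty$, the spaces $\cExt^i_\cD(\MA,\cQ_Y(s))_p$ are the
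cohomology of the complex
$$V_s/V_1\xrightarrow{\ E-\beta\ }V_s/V_1$$
placed in degrees $0$ and $1$. The same holds with $\Oh(s)$ and $V_s$ in
place of $\cQ_Y(s)$ and $V_s/V_1$.
\end{proposition}

\begin{proof}
Put $D=\cD_p=\cO_p\otimes_\CC R$ and
$B=D/DI_A=\bigoplus_{k\in\NN A}\cO_p\,t^k$. By (\ref{commute}), right
multiplication by $E-\beta$ is a well defined endomorphism of the left
$D$--module $B$, namely
$$gt^k\longmapsto g\,\Big(k-\beta+\sum_ia_ix_it^{a_i}\Big)t^k
\qquad(g\in\cO_p).$$
It multiplies the leading coefficient in $t$ by $a_nx_n$, so it is injective.
We get an exact sequence
\begin{equation}\label{EK}
0\longrightarrow B\xrightarrow{\ \cdot(E-\beta)\ }B\longrightarrow
\MA_p\longrightarrow0 .
\end{equation}
As $D$ is a free right $R$--module, $\Ext^i_D(B,F)=\Ext^i_R(R/I_A,F)$ for
every left $D$--module $F$. By Proposition \ref{injective}, for $F=F_s$ this
is $V_s$ if $i=0$ and zero if $i>0$. For $F=F_s/F_1$ it is therefore
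$V_s/V_1$ if $i=0$ and zero if $i>0$. The long exact sequence of
$\Ext_D(-,F)$ attached to (\ref{EK}) gives the result.
\end{proof}

\section{The case of a monomial curve}\label{sec-curve}

The following statement is \cite[Th.~4.1]{FC} when $a_1=1$ and
\cite[Th.~5.3]{FC} when $a_1>1$.

\begin{theorem}\label{main}
Let $A=(a_1\;\cdots\;a_n)$ be an integer matrix with $n\geq2$,
$0<a_1<\cdots<a_n$ and $\gcd(a_1,\ldots,a_n)=1$. For every $\beta\in\CC$ and
$1\leq s\leq\infty$:
\begin{enumerate}
\item[i)] $\cExt^0_\cD(\MA,\cQ_Y(s))=0$ if $s<a_n/a_{n-1}$.
\item[ii)] $\cExt^0_\cD(\MA,\cQ_Y(s))_p=0$ if $p\in Y\cap Z$.
\item[iii)] $\dim_\CC\cExt^0_\cD(\MA,\cQ_Y(s))_p=a_{n-1}$ if
$s\geq a_n/a_{n-1}$ and $p\in Y\setminus Z$.
\item[iv)] $\cExt^i_\cD(\MA,\cQ_Y(s))=0$ if $i\geq1$.
\end{enumerate}
\end{theorem}

The proof combines Proposition \ref{two-term} with two lemmas. The first
turns $V_s$ into a space of sequences, and the second solves the resulting
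recurrence. A basis for the space in iii) is given afterwards, in Theorem
\ref{basis}.

\subsection{Reduction to a recurrence}

\begin{notation}
We write $a=a_{n-1}$, $b=a_n$ and $\sigma(s)=\min\{s/b,\,1/a\}$. In
particular $\sigma(1)=1/b$ and $\sigma(\infty)=1/a$. Let $d$ be the largest
$a_i$ such that $p_i\neq0$, with $d=0$ if $p=0$. Since $p_n=0$ we have
$d\leq a$, with equality exactly when $p\notin Z$. Therefore
$\sigma(s)d\leq1$, and
\begin{equation}\label{dichotomy}
\sigma(s)\,d=1\iff s\geq b/a\ \mbox{ and }\ p\notin Z .
\end{equation}
\end{notation}

\begin{lemma}\label{sequences}
Let $1\leq s\leq\infty$. The rule $c_{Au}=\partial^uf(p)$ identifies $V_s$
with the space of sequences $(c_k)_{k\in\NN A}$ such that
$|c_k|\lesssim k!^{\sigma(s)}$. Polynomials correspond to finitely supported
sequences, and $E-\beta$ corresponds to the operator
\begin{equation}\label{T}
(Tc)_k=(k-\beta)c_k+\sum_{i<n}a_ip_i\,c_{k+a_i}.
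\end{equation}
\end{lemma}

\begin{proof}
A series $f\in\CC[[x-p]]$ is annihilated by $I_A$ if and only if
$\partial^uf(p)$ depends only on $Au$. So these series correspond to
arbitrary sequences $(c_k)_{k\in\NN A}$. The assertion on polynomials is
clear, and (\ref{T}) is obtained by applying (\ref{commute}) to $f$ and
evaluating at $p$. It remains to compare the growth conditions, for which we
use (\ref{factorial}), Lemma \ref{taylor} and $|u|\leq Au\leq b|u|$.

Suppose that $|c_k|\lesssim k!^{\sigma(s)}$ and put $r=\min\{s,b/a\}$. We
have $\sigma(s)a_i\leq1$ for $i<n$ and $\sigma(s)b=r$. Hence
$|\partial^uf(p)|\lesssim(\sigma(s)Au)!\leq|u|_r!$, and
$f\in F_r\subset F_s$.

Suppose that $f\in F_s$, and fix $i\in\{n-1,n\}$. Every $k\in\NN A$ is
obtained by adding a multiple of $a_i$ to the least element of $\NN A$
congruent to $k$ modulo $a_i$. Thus $k=Au$, where $u_i\leq k/a_i$ and the
other coordinates of $u$ are bounded independently of $k$. With $i=n-1$, the
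inclusion $F_s\subset F_\infty$ gives $|c_k|\lesssim k!^{1/a}$. With $i=n$
and $s<\infty$ we get $|c_k|\lesssim k!^{s/b}$.
\end{proof}

For $\sigma>0$ let $G_\sigma$ be the space of sequences $(c_k)$, defined for
all large integers $k$, with $|c_k|\lesssim k!^\sigma$. Two sequences are
identified if they agree for large $k$. Formula (\ref{T}) defines an
endomorphism of $G_\sigma$.

\begin{lemma}\label{recurrence}
Let $\beta\in\CC$ and $\sigma>0$.
\begin{enumerate}
\item[i)] If $\sigma d<1$, then $T$ is bijective on $G_\sigma$.
\item[ii)] If $\sigma d=1$, then $T$ is surjective on $G_\sigma$ and its
kernel has dimension $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w_k=k!^\sigma$. The integer $N$ will always be larger than $|\beta|$.

i) Multiplication by $k-\beta$ is bijective on $G_\sigma$. So we may replace
$T$ by $1+U$, where $(Uc)_k=(k-\beta)^{-1}\sum_ia_ip_ic_{k+a_i}$. For
$C\geq1$, consider the Banach space of sequences $(c_k)_{k\geq N}$ with
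finite norm $\sup_k|c_k|/(C^kw_k)$. On this space
$$\|U\|\leq C^d\Big(\sum_ia_i|p_i|\Big)
\sup_{k\geq N}\frac{(k+d)^{\sigma d}}{|k-\beta|}.$$
For fixed $C$ and all large $N$ this is less than $1$, so that $1+U$ is
invertible. Each element of $G_\sigma$ lies in these spaces for some $C$ and
all large $N$. Hence $1+U$ is surjective and injective on $G_\sigma$.

ii) Let $z\in G_\sigma$, with $|z_k|\leq C^kw_k$ for $k\geq N$. The
coefficient of $c_{k+d}$ in (\ref{T}) is a nonzero constant. So the equations
$(Tc)_k=z_k$, $k\geq N$, have exactly one solution for each choice of
$c_N,\ldots,c_{N+d-1}$, and there is a constant $L$ such that
$$|c_{k+d}|\leq L\Big(|z_k|+k|c_k|+\sum_{0<j<d}|c_{k+j}|\Big).$$
Choose $K\geq\max\{1,C,(d+1)L\}$ so that $|c_m|\leq K^mw_m$ for the $d$
initial values. Assume this bound for $N\leq m<k+d$. Since $\sigma d=1$ we
have $kw_k\leq w_{k+d}$, and so each of the $d+1$ terms in the parenthesis is
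at most $K^{k+d-1}w_{k+d}$. The bound follows for $m=k+d$. Thus every
solution lies in $G_\sigma$, and $T$ is surjective.

For $k\geq N$ the equation $(Tc)_k=0$ also determines $c_k$ from the later
terms. Each element of the kernel therefore has exactly one representative
$(c_k)_{k\geq N}$ solving all these equations, and the kernel has dimension
$d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The sheaves are supported on $Y$, so it suffices to compute their stalks at
$p\in Y$. By Lemma \ref{sequences}, forgetting the initial terms of a
sequence defines a surjection $V_s\to G_{\sigma(s)}$. Its kernel is the space
$P$ of polynomials annihilated by $I_A$, which does not depend on $s$. Hence
$$V_s/V_1\simeq G_{\sigma(s)}/G_{1/b}.$$
As $d<b$, the operator $T$ is bijective on $G_{1/b}$ by Lemma
\ref{recurrence}. By Proposition \ref{two-term} and the snake lemma, the
spaces $\cExt^i_\cD(\MA,\cQ_Y(s))_p$ are then the cohomology of
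$$G_{\sigma(s)}\xrightarrow{\ T\ }G_{\sigma(s)}.$$
Now use (\ref{dichotomy}) and Lemma \ref{recurrence}. If $s\geq b/a$ and
$p\notin Z$, this map is surjective with kernel of dimension $d=a$. In all
other cases it is bijective.
\end{proof}

\subsection{Bases of Gevrey solutions}

Let $p\in Y\setminus Z$. We write $y=x_{n-1}$, fix a branch of $\log y$ near
$p_{n-1}$ and put $\Lambda=\{m\in\NN^n:m_{n-1}=0\}$. For $j\in\NN$ consider
the $\Gamma$--series
$$\psi_j=\sum_{r\geq0}\ \sum_{\substack{m\in\Lambda\\ Am=j+ar}}
\partial_y^r\big(y^{(\beta-j)/a}\big)\,\frac{x^m}{m!}.$$

\begin{theorem}\label{basis}
Let $J\subset\NN$ be a set of representatives of $\ZZ/a\ZZ$ such that
$\beta-j\notin a\NN$ for all $j\in J$. If $p\in Y\setminus Z$ and
$b/a\leq s\leq\infty$, then the classes of the $\psi_j$, $j\in J$, form a
basis of $\cExt^0_\cD(\MA,\cQ_Y(s))_p$.
\end{theorem}

\begin{proof}
A linear combination $\psi=\sum_{j\in J}\lambda_j\psi_j$ can be written as
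$$\psi=\sum_{m\in\Lambda}h_{Am}(y)\frac{x^m}{m!},\qquad
h_{j+ar}=\lambda_j\,\partial_y^r\big(y^{(\beta-j)/a}\big)\quad
(j\in J,\ r\in\NN),$$
with $h_k=0$ for the remaining $k$. By Theorem \ref{main} it is enough to
show that $\psi$ defines a solution in $F_{b/a}/F_1$, and that this solution
is zero only if all the $\lambda_j$ are.

{\em Step 1: $\psi\in F_{b/a}$.} On a small disc $\Delta$ centered at
$p_{n-1}$, Cauchy's inequalities give $\sup_\Delta|h_k|\lesssim(k/a)!$. By
(\ref{factorial}),
$$\frac{\sup_\Delta|h_{Am}|}{m!}\lesssim
m_n!^{\,b/a-1}\prod_{i\leq n-2}m_i!^{\,a_i/a-1}.$$
The exponents in the product are negative. So $\rho_{b/a}(\psi)$ converges on
$\CC^{n-2}\times\Delta\times\{|x_n|<\varepsilon\}$ for some $\varepsilon>0$.

{\em Step 2: the equations.} Each term of $\psi$ is annihilated by
$E-\beta$. Choose $N\in\NN$ with $Nb\geq\max J$ and put
$\chi=\partial_n^N\psi$. Since $h_k'=h_{k+a}$ for $k\geq Nb$, we have
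\begin{equation}\label{chi}
\partial^u\chi=\sum_{m\in\Lambda}h_{Am+Au+Nb}(y)\frac{x^m}{m!}
\qquad(u\in\NN^n).
\end{equation}
This depends only on $Au$, so $I_A\chi=0$. For $g\in I_A$ it follows that
$\partial_n^N(g\psi)=0$. Thus $g\psi$ is polynomial in $x_n$, and it belongs
to $F_1$.

{\em Step 3: independence.} Assume $\psi\in F_1$. Then $\chi\in V_1$ and
$(E-\beta+Nb)\chi=0$. By Lemmas \ref{sequences} and \ref{recurrence}~i), for
the parameter $\beta-Nb$, the germ $\chi$ is a polynomial. For $|u|$ large
the restriction of (\ref{chi}) to $x_n=0$ therefore vanishes near $p$, and
hence on $\CC^{n-2}\times\Delta$. Setting $x_1=\cdots=x_{n-2}=0$ gives
$h_{Au+Nb}=0$. So $h_k=0$ for all large $k$. As $(\beta-j)/a\notin\NN$, no
derivative of $y^{(\beta-j)/a}$ is zero, and every $\lambda_j$ vanishes.
\end{proof}

\begin{remark}
If $\beta\notin\NN$ one can take $J=\{0,\ldots,a-1\}$. If $\beta\in\NN$ one
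replaces in this set the remainder $q$ of $\beta$ modulo $a$ by $\beta+a$.
These choices give the bases of \cite[Th.~4.23 and 5.5]{FC}. Indeed, the
series written there as $\phi_{v^j}$ and $\phi_{\widetilde{v^q}}$ (restricted
to $x_0=0$ when $a_1>1$) are $j!\,\psi_j$ and $(\beta+a)!\,\psi_{\beta+a}$.
\end{remark}

\begin{remark}\label{unreduced}
The operator $T$ on $V_s$ also computes $\cExt^i_\cD(\MA,\Oh(s))_p$ at every
$p\in Y$, by Proposition \ref{two-term}.

If $\sigma(s)d<1$, then $T$ is bijective on $V_s/P=G_{\sigma(s)}$. On $P$ it
is triangular, with the distinct diagonal entries $k-\beta$, $k\in\NN A$. So
its kernel and cokernel have dimension $1$ if $\beta\in\NN A$, and they
vanish otherwise.

If $\sigma(s)d=1$ and $z\in V_s$, the equation $Tc=z$ determines $c$
recursively from arbitrary values on the $a$ elements of
$\NN A\setminus(a+\NN A)$. The estimate in the proof of Lemma
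\ref{recurrence}~ii) shows that $c\in V_s$. So $T$ is surjective, with kernel
of dimension $a$.
\end{remark}

Figure \ref{table} collects these dimensions. The sheaf of convergent series
is the case $s=1$ of its first two rows.

\begin{figure}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|c|c|}
\hline
$\cF$ & $\beta$ & $p\notin Z$ and $s\geq a_n/a_{n-1}$ & otherwise\\ \hline
$\Oh(s)$ & in $\NN A$ & $(a_{n-1},0)$ & $(1,1)$\\ \hline
$\Oh(s)$ & not in $\NN A$ & $(a_{n-1},0)$ & $(0,0)$\\ \hline
$\cQ_Y(s)$ & arbitrary & $(a_{n-1},0)$ & $(0,0)$\\ \hline
\end{tabular}
\caption{Dimensions of $\cExt^i_\cD(\MA,\cF)_p$ for $i=0,1$ and $p\in Y$.
These spaces vanish for $i\geq2$.}\label{table}
\end{center}
\end{figure}

\section*{Conclusions}

1) For every $p\in Y$, $\beta\in\CC$ and $1\leq s\leq\infty$, the stalk of
$\Irr_Y^{(s)}(\MA)$ at $p$ is computed by the recurrence (\ref{T}) on
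$G_{\sigma(s)}$. The slope $a_n/a_{n-1}$ is the value of $s$ at which
$\sigma(s)$ stops growing. The hyperplane $Z$ is where the order of the
recurrence drops below $a_{n-1}$.

2) For $s\geq a_n/a_{n-1}$, the series of Theorem \ref{basis} give a basis at
all points near $p$ simultaneously. So $\Irr_Y^{(s)}(\MA)$ is the extension
by zero of a local system of rank $a_{n-1}$ on $Y\setminus Z$. A positive
turn around $Z$ multiplies $\psi_j$ by $\exp(2\pi i(\beta-j)/a_{n-1})$, which
recovers the monodromy found in \cite{FC}.

\end{document}
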